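\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf Hohenberg-Kohn theorem survives the long-wave limit,
but the Kohn-Sham gap does not}
\ \\

Gonze, Ghosez and Godby (GGG) \cite{GGG} argued that an insulator in an
electric field must be described by a functional of the periodic density and
the polarization. Mazin and Cohen (MC) \cite{MC} replied that the
Hohenberg-Kohn (HK) functional suffices if the field is treated as a long
wave, and that the GGG functional only supplements it. Here we take the
long-wave limit of the exact functional for interacting electrons on a
lattice, and find it in closed form. The result supports MC, but it reduces to
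the GGG functional only below a sharp threshold set by the band gap. It also
yields the exact Kohn-Sham (KS) gap in a long wave. This gap turns out to be
discontinuous in the external potential: an arbitrarily weak periodic
potential can make the exact KS system of a weakly interacting band insulator
metallic, while the true gap stays open.

First, we recall what is already known. In linear response the
exchange-correlation (XC) field of GGG amounts to a $1/k^2$ singularity of the
XC kernel \cite{GGGk,MC2,MO}, present already in exact exchange \cite{KG}.
Vanderbilt \cite{Van} showed how this field follows from the electrostatics of
the whole sample, assuming that the KS system stays in an insulating, possibly
metastable, state. An insulator with a metallic KS system was reported in
Ref.~\cite{GN}. Closest to our work is Ref.~\cite{GGG2}, which predicts on
physical grounds that in a large polar cluster the KS potential is pinned by
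the band edges and the KS system becomes metallic. The idea of pinning is due
to that paper. The dielectric limit has been derived rigorously in the reduced
Hartree-Fock model \cite{CL}. We know of no earlier derivation of the limiting
functional, or of the KS gap, with exact exchange and correlation. Our proofs
are for finite-range interactions on a lattice; they do not cover the
continuum or the Coulomb tail.

Consider electrons, with or without spin, on the sites $a=1,\dots,M$ of the
cells $x\in\mathbb Z^d$, $d\le3$. The Hamiltonian $H=\sum_xh_x$ is periodic,
has finite range and conserves the particle number $N$. The occupations are
$n_{xa}$, and $N_x=\sum_an_{xa}$. Observables and states are taken gauge
invariant. An operator is {\it localized} at $x$ if operators in the cube of
radius $r$ about $x$ approximate it in norm with an error $O(r^{-p})$ for every
$p$. For localized operators, $O(\delta)$ means that the norm and all these
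error constants are $O(\delta)$. By the Lieb-Robinson bounds, commutators with
sums of localized terms, and the flows that such sums generate, preserve these
estimates \cite{BMNS,NSY}.

We call the crystal an {\it insulator} if it has a periodic ground state
$\omega_0$, with vector $\Omega$, density $n^0_a$ and $\nu$ electrons per cell,
with the following properties ($H$ and $N$ are measured from their values in
$\Omega$).

(a) Some automorphism maps the cells to {\it dressed cells} in which $\omega_0$
is a pure product state. It commutes with translations and gauge
transformations, and both it and its inverse preserve the localization bounds.
The charge $\nu+q_x$ of a dressed cell obeys $q_x\Omega=0$ and
$N_x=\nu+q_x-\dv J_x$. Here the polarization $J_x$ is localized, and
$\dv J_x=\sum_j(J^j_x-J^j_{x-e_j})$.

(b) $H-\mu N\ge\gamma\sum_xQ_x$ for some $\mu$ and $\gamma>0$, where $Q_x$
projects on the excited states of the dressed cell $x$.

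(c) The bonds $ij$ with $\omega_0(c_i^\dagger c_j)\ne0$ (summed over spin)
connect the lattice.

These conditions do not ask the interaction to be weak. We verify them below
for weakly interacting band insulators. The values of $\mu$ with $H-\mu N\ge0$
fill an interval, whose length $\Delta$ is the fundamental gap. We put the zero
of the chemical potential at its centre.

Let $O_x=(J_x,n_{x1},\dots,n_{x,M-1})$, with the means in $\omega_0$ subtracted,
and define
\begin{equation}
K^{jl}=2\sum_x{\rm Re}\,(O^j_0\Omega,H^{-1}O^l_x\Omega),\qquad
K=\begin{pmatrix}K_{EE}&K_{Ew}\\K_{wE}&K_{ww}\end{pmatrix}.
\label{K}
\end{equation}
Since $q_x\Omega=0$, these blocks are the leading coefficients, at small wave
vector, of the head, wings and body of the usual static susceptibility matrix.
We shall see that $K>0$. Then $Z=K_{Ew}K_{ww}^{-1}$ is the derivative of the
polarization with respect to the periodic density at zero field, and
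$\chi=K_{EE}-ZK_{wE}$ is the polarizability at fixed periodic density.

The crystal is infinite, and the wave has a period of $L=1/\eps$ cells in each
direction. We write $\langle\cdot\rangle$ for the average over a supercell, and
$\|f\|^2=\langle|f|^2\rangle$ for a lattice function. An $L$-periodic state has
energy $\cE(\omega)=\langle\omega(h_x)\rangle-\omega_0(h_0)$ per cell. The HK
functional $F[n]$, in its ensemble form \cite{Lieb}, is the minimum of $\cE$
over such states with density $n$. Let $\rho$ and $m=(m_1,\dots,m_{M-1})$ be
smooth functions of $X=\eps x$ on the unit torus, and let $\rho_x$ be the mean
of $\rho$ over $\eps x+[0,\eps]^d$. A sequence of densities has the
{\it profile} $(\rho,m)$ if
\begin{equation}
n_{xa}=n_a^0+\eps m_a(\eps x)+\eta_{xa}\quad(a<M),\qquad
\sum_an_{xa}=\nu+\eps^2\rho_x-\dv\eta'_x,\qquad
\|\eta\|+\|\eta'\|=O(\eps^2).
\label{prof}
\end{equation}
Thus $m$ is the periodic part of the density change and $\rho$ its long-wave
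part. Since $d\le3$, the remainders are $O(\eps^{1/2})$ at every site. By Gauss's
theorem, a term $-\dv[\eps P(\eps x)]$ in the cell charge contributes
$-\nabla\cdot P$ to $\rho$. Our first result is the following.

(I) {\it For every sequence with profile $(\rho,m)$, $L^2F[n]$ tends to}
\begin{align}
\cF(\rho,m)&=\inf_P\int\Big[\tfrac12(P,m)\cdot K^{-1}(P,m)
+\tfrac{\Delta}{2}\,|\rho+\nabla\cdot P|\Big]\label{primal}\\
&=\tfrac12\int m\cdot K_{ww}^{-1}m+\max_{|U|\le\Delta/2}
\int\Big[-U(\rho+\nabla\cdot Zm)-\tfrac12\nabla U\cdot\chi\nabla U\Big],
\label{dual}
\end{align}
{\it where $P$ runs over smooth vector fields and $U$ over $H^1$.}

The first term of Eq.~(\ref{primal}) is the GGG functional. The second is the
price of the charge that is supplied by free carriers rather than by
polarization. The maximizing potential in Eq.~(\ref{dual}) is unique up to a
constant, so the HK theorem holds in the limit.

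Now suppose that $n^0$ is also the density of a noninteracting insulator with
the same hopping and a periodic on-site potential. This is the KS crystal, and
its quantities carry the index $s$. To the true crystal apply the wave
\begin{equation}
v_{xa}=V(\eps x)+\eps w_a(\eps x),\qquad w_M=0,\qquad
\osc V\equiv\max V-\min V<\Delta,
\label{wave}
\end{equation}
with $V$ and $w$ smooth. Let $n_L$ be the density of a state of lowest energy
among the $L$-periodic states with $\nu$ electrons per cell. An exact KS
potential is an $L$-periodic on-site potential $u$, added to the KS crystal and
measured from the Fermi level, that has a ground state, possibly an ensemble,
with density $n_L$. Let $\Delta_L$ be its one-electron gap at the Fermi level,
which is zero for a metal.

(II) {\it The densities $n_L$ have the profile $(-\nabla\cdot P,m)$, where
$(P,m)=-K(\nabla V,w)$. Let $V_*$ solve
$\nabla\cdot\chi_s\nabla V_*=\nabla\cdot(Z_sm-P)$. Exact KS potentials exist
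for large $L$, and for any choice of them}
\begin{equation}
\lim_{L\to\infty}\Delta_L=\max\{0,\ \Delta_s-\osc V_*\}.
\label{gap}
\end{equation}
{\it Up to constants, $u_{xM}$ converges weakly to the minimizer $V_s$ of
$\int\nabla(U-V_*)\cdot\chi_s\nabla(U-V_*)$ under the constraint
$\osc U\le\Delta_s$. Suppose further that $\osc V_*>\Delta_s$, that the wave and
$n_L$ depend on $x_1$ only, and that the gap of the KS crystal is indirect in
the transverse momentum, i.e.,
$\min_{k_\perp}[\min_{k_1}E_c-\max_{k_1}E_v]>\Delta_s$. Then $\Delta_L=0$ exactly
for all large $L$.}

(III) {\it If $Z\ne Z_s$, every number in $[0,\Delta_s]$ is the limit of the
exact KS gaps of some potentials of amplitude $O(1/L)$. There are
centrosymmetric crystals in $d=1,2,3$ for which this happens at every
sufficiently weak nonzero interaction, while the true gap stays bounded away
from zero. For $d=2,3$ their KS systems can be made exactly metallic in this
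way.}

The proof begins with the fact that a local quantity can change only where
dressed cells are excited. Average a localized observable $A_x$ in $\omega_0$
over the dressed cells outside successive cubes $C_r$ about $x$, and take
differences. This gives $A_x=\omega_0(A_x)+\sum_rA_x^{(r)}$, where $A_x^{(r)}$ acts
in $C_r$ and has norm $O(r^{-p})$ for every $p$. If $\Pi$ projects on the
unexcited state of $C_r$, then $\Pi A_x^{(r)}\Pi=0$ and
$1-\Pi\le\sum_{y\in C_r}Q_y$. If $A_x\Omega=0$, then even $A_x^{(r)}\Pi=0$. Hence,
with a rapidly decaying $\kappa$,
\begin{equation}
|\omega(A_x)-\omega_0(A_x)|^2\le\sum_y\kappa(x-y)\,\omega(Q_y),\qquad
\pm A_x\le\sum_y\kappa(x-y)\,Q_y\quad\mbox{if }A_x\Omega=0.
\label{loc}
\end{equation}
Interpolating between (b) and $H\pm\frac12\Delta N\ge0$, we also have
\begin{equation}
H+V_0N\ge\gamma'\sum_xQ_x,\qquad\gamma'>0,
\label{b}
\end{equation}
uniformly for constants $V_0$ in a compact part of $(-\Delta/2,\Delta/2)$. In
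particular $H$ has a gap above $\Omega$.

Two standard time averages are therefore available \cite{HW,Kit,BMNS}. Choose
real, rapidly decaying functions $a(t)$, $b(t)$ whose Fourier transforms obey
$\hat a(0)=1$, and $\hat a(E)=0$, $\hat b(E)=i/E$ for $|E|\ge\gamma'$. We replace
$h_x$ by $\int a(t)h_x(t)dt-\omega_0(h_x)$. The new terms are localized, annihilate
$\Omega$ and generate the same dynamics. They give the same $\cE$, because the
energy per cell is conserved. The localized observables
$S_x=\int b(t)O_x(t)dt$ obey
\begin{equation}
S_x\Omega=iH^{-1}O_x\Omega,\qquad(O_x+i[H,S_x])\Omega=0,\qquad
K^{jl}=-\sum_x\omega_0(i[O^j_0,S^l_x])=\sum_x\omega_0([S^j_0,[H,S^l_x]]).
\label{S}
\end{equation}
This shows that the sum in Eq.~(\ref{K}) converges rapidly.

The inequality (\ref{b}) extends to slowly varying potentials. Let
$V_x=V(\eps x)$ with $\max|V|<\Delta/2$, and put
$\bar Q=\langle\omega(Q_x)\rangle$. We claim that for large $L$ and every
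$L$-periodic $\omega$
\begin{equation}
\langle\omega(h_x+V_xq_x)\rangle\ge\tfrac12\gamma'\bar Q.
\label{coer}
\end{equation}
Take a box $\Lambda$ of $\ell^d$ dressed cells. Apply Eq.~(\ref{b}), with $V_0$ the
value of $V_x$ at a corner, to the product of $\omega$ inside $\Lambda$ and
$\omega_0$ outside. The pieces $h_x^{(r)}$ inside $\Lambda$ have the same values as
in $\omega$, and those outside vanish. At most $C\ell^{d-1}(r+1)^d$ pieces of
radius $r$ straddle the boundary, and each is bounded by its norm times
$\sum_{y\in C_r}\omega(Q_y)$, in either state. Replacing $V_0$ by $V_x$ costs at most
$C\eps\ell\,\omega(Q_x)$ in cell $x$. Averaging over all positions of $\Lambda$ and
dividing by $\ell^d$ gives the lower bound $(\gamma'-C/\ell-C\eps\ell)\bar Q$. We take
$\ell$ large and then $\eps$ small, and Eq.~(\ref{coer}) follows.

The next step is to polarize the crystal, for which we use the lowest order of
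the dressing transformation of Ref.~\cite{Teu}. For a smooth field $\xi$ and an
$L$-periodic $f_x=\xi(\eps x)+O(\eps)$, let
\[
G=\eps\sum_xf_x\cdot S_x,\qquad
\beta_\tau(A)=e^{-i\tau G}Ae^{i\tau G},\qquad\beta=\beta_1 .
\]
Let $\sigma$ be an $L$-periodic state that differs from $\omega_0$ by $O(\eps^2)$ on
localized observables. Then the state $\sigma\beta=\sigma\circ\beta$ obeys
\begin{equation}
\begin{gathered}
\sigma\beta(O_x)=-\eps K\xi(\eps x)+O(\eps^2),\qquad
\sigma\beta(q_x)=\sigma(q_x)+\dv O(\eps^2),\\
\cE(\sigma\beta)=\cE(\sigma)+\tfrac12\eps^2\int\xi\cdot K\xi+O(\eps^3).
\end{gathered}
\label{trial}
\end{equation}
For $\sigma=\omega_0$ the first and third relations are Taylor's formula in $\tau$
combined with Eq.~(\ref{S}). They extend to $\sigma$ because
$\beta(A)-A=O(\eps)$. For the second, write
\[
\sigma\beta(q_x)-\sigma(q_x)=\sum_yT_{xy},\qquad
T_{xy}=\eps f_y\cdot\int_0^1\sigma\beta_\tau(i[q_x,S_y])\,d\tau .
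\]
The commutator has zero mean in $\omega_0$, so $T_{xy}$ is $O(\eps^2)$ and decays
rapidly in $|x-y|$. Also $\sum_xT_{xy}=0$, since $S_y$ conserves charge. Carrying
$T_{xy}$ from $y$ to $x$ along a shortest lattice path represents the sum as the
divergence of a field of size $O(\eps^2)$.

Consider now the wave (\ref{wave}), shifted so that $\max|V|<\Delta/2$. Let
$\cE_v(\omega)=\cE(\omega)+\langle\sum_av_{xa}(\omega(n_{xa})-n_a^0)\rangle$. Summation
by parts gives
$\cE_v(\omega)=\langle\omega(h_x+V_xq_x+\eps f_x\cdot O_x)\rangle$, where $f_x$ consists
of the differences $(V_{x+e_j}-V_x)/\eps$ and of $w(\eps x)$. Take this $f$ in $G$,
so that $\xi=(\nabla V,w)$. Every $L$-periodic state can be written as
$\omega\beta$, and Taylor's formula gives
\begin{equation}
\cE_v(\omega\beta)=\langle\omega(h_x+V_xq_x)\rangle
+\eps\langle f_x\cdot\omega(O_x+i[H,S_x])\rangle+\eps^2\langle\omega(R_x)\rangle ,
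\label{exp}
\end{equation}
with localized $R_x=O(1)$. Here we have used
$\sum_xV_x[q_x,S_y]=\sum_x(V_x-V_y)[q_x,S_y]=O(\eps)$. We estimate the first term
by Eq.~(\ref{coer}), and the other two by Eqs.~(\ref{loc}) and (\ref{S}):
\begin{equation}
\cE_v(\omega\beta)-\cE_v(\omega_0\beta)\ge
(\tfrac12\gamma'-C\eps)\bar Q-C\eps^2\bar Q^{1/2}.
\label{key}
\end{equation}
Together with Eq.~(\ref{trial}) this shows that
\begin{equation}
\min\cE_v=\cE_v(\omega_0\beta)+O(\eps^4)
=-\tfrac12\eps^2\int\xi\cdot K\xi+O(\eps^3).
\label{Ev}
\end{equation}

It also gives the true density. The state $\omega_0\beta$ has $\nu$ electrons per
cell, so for the true ground state $\omega\beta$ the left side of Eq.~(\ref{key})
is not positive, and $\bar Q=O(\eps^4)$. By Eq.~(\ref{loc}), $\omega-\omega_0$ is
$O(\eps^2)$ on localized observables in the norm $\|\cdot\|$. The first two
relations (\ref{trial}) then hold for $\sigma=\omega$, with remainders in that
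norm. There remain the charges $\omega(q_x)$. Their sum over a supercell is
zero, and the sum of their moduli is $O(\eps^{4-d})$. Carrying them to one cell
along paths of length at most $dL$ represents them as $\dv\eta'$, with
$\max|\eta'|=O(\eps^{4-d})$ and $\sum|\eta'|=O(\eps^{3-d})$. Hence
$\|\eta'\|^2=O(\eps^{7-d})=O(\eps^4)$. This proves the first sentence of (II).

The functional $F$ prescribes the density at every site, so we need a way to
remove the remainders in Eq.~(\ref{prof}). By (c) and periodicity, finitely
many translation classes of bonds with $\omega_0(c_i^\dagger c_j)\ne0$ connect the
lattice. Two densities with the same profile differ by charge transfers $p$
along these bonds, with $\|p\|=O(\eps^2)$. Indeed, $\eta$ is a transfer within a
cell and $\eta'$ a transfer between adjacent cells, and each can be routed along
a fixed path. On a bond $ij$ choose $\varphi$ so that
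$e^{i\varphi}\omega_0(c_i^\dagger c_j)>0$, and rotate the two orbitals,
$c_i\to c_i\cos\theta+e^{i\varphi}c_j\sin\theta$. In a state $\omega$ this moves the
charge
\[
\sin2\theta\ {\rm Re}\,[e^{i\varphi}\omega(c_i^\dagger c_j)]
+\sin^2\theta\ \omega(n_j-n_i)
\]
from $j$ to $i$ and changes no other occupation. If $\omega$ is close to $\omega_0$
on the bond, any small transfer $p$ is realized exactly by an angle
$|\theta|\le C|p|$. We split the bonds into a bounded number of $L$-periodic
families of disjoint bonds, and rotate one family after another. All angles
are $O(\eps^{1/2})$, so the state stays close to $\omega_0$ on every bond.

To bound the cost, let $Y=\cE_v-\min\cE_v\ge0$, for any bounded $v$. When one
family is rotated by the angles $\tau\theta$, we have
$|d^2Y/d\tau^2|\le C\|\theta\|^2$ for all real $\tau$. A nonnegative function with
this bound obeys $|dY/d\tau|^2\le2C\|\theta\|^2Y$. Thus, starting from a state
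$\omega$ that is uniformly close to $\omega_0$ on the bonds, we reach a state
$\omega'$ with exactly the prescribed transfers and
\begin{equation}
Y(\omega')^{1/2}\le Y(\omega)^{1/2}+C\|p\| .
\label{fix}
\end{equation}

The same rotations show that $K>0$. Let $T$ generate the rotation of the bond
$ij$, and let $\xi=(E,w)$ be constant. Sum $\xi\cdot O_x$, and also the
translates of $T$, over a large box, and apply the Schwarz inequality with the
weights $H^{-1}$ and $H$. This gives
$|\sum_x\omega_0([\xi\cdot O_x,T])|^2\le C\,\xi\cdot K\xi$. By (a), the modulus on
the left is $2|\omega_0(c_i^\dagger c_j)|$ times the difference of the potential
$E\cdot x+w_a$ across the bond. If $\xi\cdot K\xi=0$, this potential is constant
by (c), and so $\xi=0$.

We can now prove (I). The two forms of $\cF$ agree by the minimax theorem.
Write $\frac\Delta2\int|\rho+\nabla\cdot P|$ as the maximum of
$-\int U(\rho+\nabla\cdot P)$ over the weak-$*$ compact set $|U|\le\Delta/2$, and use
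\[
(P,m)\cdot K^{-1}(P,m)=m\cdot K_{ww}^{-1}m+(P-Zm)\cdot\chi^{-1}(P-Zm).
\]
The infimum over $P$ is finite only for $U\in H^1$, and it gives
Eq.~(\ref{dual}). For the lower bound on $F$, the variational principle and
Eq.~(\ref{Ev}) yield
\[
\liminf L^2F[n]\ge-\int(V\rho+w\cdot m)
-\tfrac12\int(\nabla V,w)\cdot K(\nabla V,w)
\]
for all smooth $w$ and $V$ with $\max|V|<\Delta/2$. Such $V$ are dense among the
admissible $U$, and optimizing over $w$ and $V$ gives Eq.~(\ref{dual}).

For the upper bound fix $P$ and $\delta>0$, and put $\rho^f=\rho+\nabla\cdot P$.
Vectors that differ from $\Omega$ in finitely many dressed cells form a core for
$H$. By the definition of $\Delta$ there are two such vectors $\Phi_\pm$, with
charges $\pm k_\pm$, $k_\pm\ge1$, and energies at most $(\Delta/2+\delta)k_\pm$.
Divide the supercell into boxes of bounded size, each large enough to hold
either vector. Independently in each box, put $\Phi_+$ or $\Phi_-$ with the
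probability, of order $\eps^2$, that makes the mean charge of the box equal to
$\eps^2\sum\rho^f_x$. Otherwise leave the box unexcited. In the resulting state
$\sigma$, terms involving two excited boxes contribute $O(\eps^4)$, so
\[
\cE(\sigma)\le(\tfrac\Delta2+\delta)\,\eps^2\int|\rho^f|+O(\eps^4),\qquad
\sigma(q_x)=\eps^2\rho^f_x+\dv O(\eps^2).
\]
Take $\xi=-K^{-1}(P,m)$. By Eq.~(\ref{trial}), $\sigma\beta$ has the profile
$(\rho,m)$. By Eq.~(\ref{fix}) with $v=0$, its density can be made equal to $n$
at a cost $O(\eps^3)$. Letting $\delta\to0$ and optimizing over $P$ gives
Eq.~(\ref{primal}), and (I) is proved.

To obtain the KS potential we apply (I) to the noninteracting functional
$F_s$, with the profile $(\rho,m)$ of the {\it true} density. The functional
$F_s$ is convex, and it is finite near $n_L$, because by (c) no site of $n^0$ is
empty or full. So it has subgradients at $n_L$, and their negatives are
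precisely the KS potentials. The constants that may be added to $u$ without
losing this property fill an interval of length $\Delta_L$.

Since $\rho+\nabla\cdot Z_sm=\nabla\cdot\chi_s\nabla V_*$, completing the square
shows that the maximizers in Eq.~(\ref{dual}) are the functions
$V_s+{\rm const}$ that lie within $\pm\Delta_s/2$. If $\osc V_*\le\Delta_s$, then
$V_s=V_*$. Otherwise $\osc V_s=\Delta_s$, or else $V_s$ could be moved toward $V_*$.
Now add $\tau\eps^2\psi_x$, with $\psi$ smooth, to the density of the sites $xM$.
The profile becomes $(\rho+\tau\psi,m)$, and the subgradient inequality gives
\[
\cF_s(\rho+\tau\psi,m)-\cF_s(\rho,m)\ge
\limsup_{L\to\infty}\big[-\tau\langle u_{xM}\psi_x\rangle\big].
\]
As $\tau\to0$, the maximizers in Eq.~(\ref{dual}) stay bounded in $H^1$, and their
weak limits are maximizers for $\tau=0$. Dividing by $\tau$ of either sign, we
find that all limit points of $\langle u_{xM}\psi_x\rangle$ lie between the least
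and the greatest value of $\int U\psi$ over the maximizers $U$. For $\int\psi=0$
this is the weak convergence asserted in (II). For $\psi=1$ it gives
$\limsup\Delta_L\le\Delta_s-\osc V_s$, which is the upper bound in
Eq.~(\ref{gap}).

The lower bound is needed only when $\osc V_*<\Delta_s$. Let $v_*$ be the wave
(\ref{wave}) built from $V_*$, shifted so that $\max|V_*|<\Delta_s/2$, and from
the $w_*$ for which the second component of $-K_s(\nabla V_*,w_*)$ is $m$. Let $Y$
be the excess energy of the KS crystal in $v_*$. Its state $\omega_0\beta$ has the
same profile as $n_L$, and $Y=O(\eps^4)$ by Eq.~(\ref{Ev}). By Eq.~(\ref{fix}),
every density obtained from $n_L$ by transfers with $\|p\|\le\eps^2$ belongs to a
state with $Y\le C\eps^4$. Compare this state with the KS ground state, which
minimizes $Y+\langle(u-v_*)\cdot n\rangle$ and has $Y\ge0$. We get
$-\langle p\cdot D(u-v_*)\rangle\le C\eps^4$, where $D$ denotes differences across
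the bonds. Choosing $p$ antiparallel to $D(u-v_*)$ gives
$\|D(u-v_*)\|\le C\eps^2$.

The sum of the squared differences over a supercell is thus $O(\eps^{4-d})$. The
squared oscillation of a lattice function is at most this sum times the largest
effective resistance between two sites of the torus, which is $O(L)$ for
$d\le2$ and $O(1)$ for $d=3$. Hence $\osc(u-v_*)\to0$. A potential reduces a
one-electron gap by no more than its oscillation, so
$\liminf\Delta_L\ge\Delta_s-\osc V_*$. This proves Eq.~(\ref{gap}).

For the last sentence of (II), suppose that $\Delta_L>0$ for arbitrarily large
$L$. The filled-band KS state is then the only state with density $n_L$ and
energy $F_s[n_L]$, so it is invariant under transverse translations. Its density
matrix is an exponentially decaying projector. The Bloch fibres of this
projector are therefore continuous and have constant rank: there are $\nu$
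electrons per cell at {\it each} $k_\perp$.

Now subtract from the KS bands a trigonometric polynomial in $k_\perp$ that
approximates the middle of the gap at each $k_\perp$. Since the gap is indirect,
this gives a new insulator with $\tilde\Delta>\Delta_s$. It has the same ground
state, and $\tilde K=K_s$, because Eq.~(\ref{K}) involves only vertical
transitions. The subtraction changes the energy of our KS state by the same
amount as that of the unperturbed one, so $\tilde F[n_L]\le F_s[n_L]$. But
$\osc V_*>\Delta_s$, and relaxing the constraint in Eq.~(\ref{dual}) lets $U$ come
strictly closer to $V_*$. Hence $\tilde\cF(\rho,m)>\cF_s(\rho,m)$, in
contradiction with (I). This completes (II).

The general part of (III) follows by taking $V=0$ and $w=w_0\cos2\pi X_j$. The
potential has amplitude $|w_0|/L$, whereas
\begin{equation}
\osc V_*=\frac{\big|[(Z-Z_s)K_{ww}w_0]_j\big|}{\pi\,\chi_{s,jj}}
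\label{osc}
\end{equation}
does not depend on $L$. If $Z\ne Z_s$, it takes any desired value for suitable
$j$ and $w_0$.

Before giving an example we check (a) and (b) for band insulators. For real
hopping in $d\le3$, both the occupied and the empty bands have rapidly decaying
Wannier functions \cite{Pan}. We take those labelled by $x$ as the dressed cell
$x$. The difference between the bare and the dressed charge is a one-body
operator whose translates sum to zero. It is therefore a rapidly convergent sum
of differences of translates, i.e., a divergence. Property (b) holds because
each electron or hole costs at least half the gap.

For a perturbation $\lambda W$ of finite range we quote two results. For small
$|\lambda|$, the ground state on all large tori is unique and has a gap bounded
below independently of the size, and this remains true when a small on-site
potential, periodic or not, is added \cite{DRS}. Along such a gapped path the
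ground states are related by the quasi-adiabatic flow $\alpha_\lambda$, generated
by a periodic sum of localized, charge-conserving terms $G_x$. This flow and
the time averages used above have infinite-volume limits, and they are smooth
in $\lambda$ in the sense of the localization bounds, uniformly in the size
\cite{BMNS,NSY,MT}.

The flow defines the new dressed cells. It changes $N_0$ only by a divergence,
because $\sum_x[G_x,N_0]=\sum_x([G_x,N_0]-[G_0,N_{-x}])$. This gives (a). The
time-averaged $h_x$, transported back by $\alpha_\lambda$, annihilates the
noninteracting ground state and differs from its value at $\lambda=0$ by
$O(\lambda)$. So Eq.~(\ref{loc}) gives (b); relative bounds of this kind are
familiar from Ref.~\cite{BH}. If (c) holds at $\lambda=0$, it persists by
continuity. The KS crystal then exists by the inverse function theorem, since
$K_{ww}>0$.

Our example is the half-filled spinless dimerized chain,
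\begin{equation}
H=-\sum_x\big(t\,c_{x1}^\dagger c_{x2}+t'c_{x2}^\dagger c_{x+1,1}+{\rm h.c.}\big)
+\lambda\sum_x(n_{x1}-\tfrac12)(n_{x2}-\tfrac12),\qquad0<z=t'/t<1 .
\label{ssh}
\end{equation}
Inversion symmetry gives $n^0_a=1/2$, so the KS crystal is exactly the chain with
$\lambda=0$. Its bands are $\pm|B|$, where $B=t+t'e^{ik}=|B|e^{i\phi}$. The bond
orders on the two bonds are half the derivatives of the zone average of $|B|$
with respect to $t$ and $t'$. Both are positive, so (c) holds; we denote the
first by $g$. The interband matrix elements of $n_1$ and of the cell coordinate
are $1/2$ and $\phi'/2$. Hence $K_{ww}$, $K_{Ew}$ and $K_{EE}$ at $\lambda=0$ are the
zone averages of $1$, $\phi'$ and $\phi'^2$, each divided by $4|B|$. The
Cauchy-Riemann relation $\phi'=z\,\partial_z\ln|B|$ then gives
\begin{equation}
Z_s=-\frac{d\ln I}{d\ln z},\qquad
I(z)=\int_0^{2\pi}\frac{dk}{2\pi\,|1+ze^{ik}|}
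=\sum_{l\ge0}\binom{-1/2}{l}^2z^{2l}.
\label{Zs}
\end{equation}

By the smoothness just quoted, $dK/d\lambda$ at $\lambda=0$ can be read from the
first-order energy in a weak potential $v$. By Wick's theorem this energy is
$\lambda\langle\delta n_{x1}\delta n_{x2}-g_x^2\rangle$, where $g_x$ is the bond order
within cell $x$. The particle-hole transformation, with a sign on one
sublattice, shows that $g_x$ is even in $v$. To second order in $v$, the exchange
term is therefore $-2\lambda g\langle g_x\rangle$ plus a constant, which is just the
effect of replacing $t$ by $t+\lambda g$. In the direct term
$\delta n_{x2}=-\delta n_{x1}$ to leading order in the wave vector. With $e$ the
unit vector of the $w$ component, we obtain
\[
K=K_s(t+\lambda g)+2\lambda\,K_s\,e\,e^{T}K_s+O(\lambda^2).
\]
The second term only rescales the column $Ke$, and so it drops out of $Z$. Thus
\begin{equation}
Z-Z_s=\frac{\lambda g}{t}\,\frac{d^2\ln I}{d(\ln z)^2}+O(\lambda^2).
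\label{dZ}
\end{equation}
The second derivative is the variance of $2l$ with the positive weights in
Eq.~(\ref{Zs}). It is strictly positive, so $Z\ne Z_s$ for every $0<z<1$ and all
sufficiently small $\lambda\ne0$.

For orientation, at small $z$ one has $g\simeq1/2$, $K_{ww}\simeq1/(4t)$,
$\chi_s\simeq z^2/(8t)$ and $Z-Z_s\simeq\lambda z^2/(2t)$. By Eq.~(\ref{osc}), a
potential $v_0\cos kx$ on one sublattice then lowers the KS gap by
$2|\lambda v_0|/(tk)$ until the gap closes. This holds as $k\to0$ at fixed $v_0/k$,
to leading order in $\lambda$ and $z$. Since $v_0\to0$, the true gap stays open by
Ref.~\cite{DRS}.

For $d=2,3$, stack the chains with a hopping $t_\perp$ between like sites of
neighbouring chains, $0<2(d-1)t_\perp<t-t'$. This adds to both bands the same
function of $k_\perp$. The gap becomes indirect, but for potentials that depend
on $x_1$ only the calculation leading to Eq.~(\ref{dZ}) is unchanged. Then add a
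small hopping $t''$ between unlike sites of neighbouring chains, which replaces
$t$ in $B$ by $t+2t''\sum_{j>1}\cos k_j$ and preserves inversion. Since $e^{i\phi}$
depends on $t$, bond orders between the chains appear at first order in $t''$,
and (c) holds. By continuity the gap remains indirect, and the coefficient of
$\lambda$ in $Z-Z_s$ remains nonzero. The last sentence of (II) now applies, and
(III) is proved.

Finally, Eq.~(\ref{dual}) clarifies the relation between the gap discontinuity
\cite{PL} and the dielectric response, on which GGG and MC disagreed. Apart from
terms linear in the density, $F-F_s$ is the exact Hartree-XC energy. Take $m=0$
and $\int\rho=0$. At small amplitude neither constraint is active, and
\[
\cF-\cF_s=\tfrac12\sum_{k\ne0}|\rho_k|^2
\Big[\frac1{k\cdot\chi k}-\frac1{k\cdot\chi_sk}\Big].
\]
This is the known $1/k^2$ kernel \cite{GGGk}, and the gaps do not appear in it.
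At large amplitude $\cF-\cF_s=\frac12(\Delta-\Delta_s)\int|\rho|$, up to terms
sublinear in the amplitude; the upper bound on each functional follows from
$P=0$, and the lower bound from smooth $U$ approximating the extreme values. The
long-range kernel and the derivative discontinuity are thus two limits of one
functional. MC are right that the difference of the gaps needs no separate
correction in exact linear response. However, by (II) and (III), the KS gap
decides where the linear regime of the KS system ends, and the range of
amplitudes in that regime can shrink in proportion to the wave vector.

To conclude, for lattice insulators with finite-range interactions the HK
theorem remains valid in the limit of long waves, and the exact functional is
given by Eq.~(\ref{primal}). The density-polarization functional, minimized over
$P$ at fixed $\nabla\cdot P=-\rho$, equals it if and only if the corresponding
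potential fits within the gap. The exact KS potential obeys the same constraint
with the KS gap. As a result this gap, unlike the true one, can be closed by an
arbitrarily small change of the external potential.

\begin{thebibliography}{99}
\bibitem{GGG} X. Gonze, Ph. Ghosez, and R.W. Godby, Phys. Rev. Lett. {\bf 74},
4035 (1995).
\bibitem{MC} I.I. Mazin and R.E. Cohen, {\it Hohenberg-Kohn theorem is valid},
arXiv preprint (May 1995).
\bibitem{GGGk} Ph. Ghosez, X. Gonze, and R.W. Godby, Phys. Rev. B {\bf 56},
12811 (1997).
\bibitem{MC2} I.I. Mazin and R.E. Cohen, Ferroelectrics {\bf 194}, 263 (1997).
\bibitem{MO} R.M. Martin and G. Ortiz, Phys. Rev. B {\bf 56}, 1124 (1997).
\bibitem{KG} Y.-H. Kim and A. G\"orling, Phys. Rev. B {\bf 66}, 035114 (2002).
\bibitem{Van} D. Vanderbilt, Phys. Rev. Lett. {\bf 79}, 3966 (1997).
\bibitem{GN} R.W. Godby and R.J. Needs, Phys. Rev. Lett. {\bf 62}, 1169 (1989).
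\bibitem{GGG2} X. Gonze, Ph. Ghosez, and R.W. Godby, Phys. Rev. Lett. {\bf 78},
294 (1997).
\bibitem{CL} E. Canc\`es and M. Lewin, Arch. Ration. Mech. Anal. {\bf 197}, 139
(2010).
\bibitem{BMNS} S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims,
Commun. Math. Phys. {\bf 309}, 835 (2012).
\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. {\bf 717},
93 (2018).
\bibitem{Lieb} E.H. Lieb, Int. J. Quantum Chem. {\bf 24}, 243 (1983).
\bibitem{HW} M.B. Hastings and X.-G. Wen, Phys. Rev. B {\bf 72}, 045141 (2005).
\bibitem{Kit} A. Kitaev, Ann. Phys. {\bf 321}, 2 (2006).
\bibitem{Teu} S. Teufel, Commun. Math. Phys. {\bf 373}, 621 (2020).
\bibitem{Pan} G. Panati, Ann. Henri Poincar\'e {\bf 8}, 995 (2007).
\bibitem{DRS} W. De Roeck and M. Salmhofer, Commun. Math. Phys. {\bf 365}, 773
(2019); see also M.B. Hastings, J. Math. Phys. {\bf 60}, 042201 (2019).
\bibitem{MT} S. Bachmann, W. De Roeck, and M. Fraas, Commun. Math. Phys.
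{\bf 361}, 997 (2018); D. Monaco and S. Teufel, Rev. Math. Phys. {\bf 31},
1950009 (2019); J. Henheik and S. Teufel, J. Math. Phys. {\bf 63}, 011901
(2022).
\bibitem{BH} S. Bravyi and M.B. Hastings, Commun. Math. Phys. {\bf 307}, 609
(2011).
\bibitem{PL} J.P. Perdew and M. Levy, Phys. Rev. Lett. {\bf 51}, 1884 (1983);
L.J. Sham and M. Schl\"uter, {\it ibid.} {\bf 51}, 1888 (1983).
\end{thebibliography}
\end{document}
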